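\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\title{Recovering a graph from its pure condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pure condition of a minimally rigid graph is the polynomial that vanishes on its infinitesimally flexible placements. White and Whiteley conjectured that, in each dimension, this polynomial determines the graph. We show that the conjecture fails in every dimension $d\ge2$, even up to isomorphism, and we find its correct form in the plane. Two minimally rigid graphs have the same pure condition in the plane if and only if they are related by a sequence of switches, each of which exchanges the two hubs of a double wheel. The double wheels form an infinite family whose first member is $K_{3,3}$. In particular, the conjecture holds in the plane for all planar graphs. The proof works with parallel redrawings in place of motions.
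\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a graph that is minimally rigid in dimension $d$, and let $C_G$ be its \emph{pure condition}, the polynomial in the vertex coordinates which vanishes exactly where the rigidity matrix of $G$ drops rank. This polynomial was introduced by White and Whiteley~\cite{WW}, and we regard it as defined up to a nonzero constant. The aim of this paper is to decide how much of $G$ can be read from $C_G$.

White and Whiteley conjectured that in each fixed dimension the pure condition determines the graph. We follow the formulation in the recent work of Dubin and Peled~\cite{DP}, who trace it to~\cite[Remark~3]{WW}. Dubin and Peled verify the conjecture within the class of minimally $K_{d+2}$-weakly saturated graphs, whose pure conditions are products of brackets. We know of no stronger result. The conjecture can be read for labelled graphs or up to isomorphism, and we treat both readings.

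Our starting point is the graph $K_{3,3}$, which is infinitesimally flexible in the plane exactly when its vertices lie on a conic~\cite{BR,WW}. DiPasquale, Sidman, and Traves~\cite{DST} use this example, and the equivalence between infinitesimal motions and parallel redrawings, to explain why the syzygies of a line arrangement can depend on more than its combinatorics. The conic condition has another feature: it does not remember the bipartition. From this it is a short step to non-isomorphic graphs with the same pure condition in every dimension $d\ge2$ (Theorem~\ref{thm:counter}).

The real question is therefore whether anything else is forgotten, and our main result answers it completely in the plane. The symmetry of $K_{3,3}$ is the first case of a symmetry of the \emph{double wheels}, in which the vertices of an even cycle are joined alternately to two adjacent hubs. Exchanging the hubs, as in Figure~\ref{fig:wheel}, changes only the sign of the pure condition. The exchange can be performed inside a larger graph, and we then call it a \emph{switch}. Theorem~\ref{thm:main} states that two minimally rigid graphs have the same pure condition if and only if they are related by switches. It follows that every planar minimally rigid graph is determined by its pure condition, and that a graph with irreducible pure condition is determined up to isomorphism (Corollary~\ref{cor:main}). For $d\ge3$ we disprove the conjecture but do not classify the exceptions.

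\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\foreach \s/\A/\B in {0/h/g,5/g/h}{
\begin{scope}[xshift=\s cm]
\foreach \i in {1,...,6}{\coordinate (z\i) at (60*\i+15:1.6);}
\coordinate (h) at (-.5,.35); \coordinate (g) at (.5,-.35);
\draw[very thick] (z1)--(z2)--(z3)--(z4)--(z5)--(z6)--cycle (h)--(g);
\foreach \i in {1,3,5}{\draw (\A)--(z\i);}
\foreach \i in {2,4,6}{\draw (\B)--(z\i);}
\foreach \i in {1,...,6}{\fill (z\i) circle (2pt);}
\draw[fill=white] (h) circle (2.5pt); \draw[fill=white] (g) circle (2.5pt);
\end{scope}}
\end{tikzpicture}
\caption{Two double wheels with the same pure condition. The hubs are white and the spokes are thin.}
\label{fig:wheel}
\end{figure}

The idea that we take from~\cite{DST}, where it is traced to Whiteley~\cite{Wh89}, is to replace motions by parallel redrawings. The unknowns then include one dilation factor for each rigid part, and the equations are linear in the placement. This lets us treat rigid subgraphs and single edges on the same footing, factor the pure condition, and compute it on double wheels. White and Whiteley already showed that the pure condition of a rigid subgraph divides $C_G$. We need the complete factorization as a tool and include a proof, without claiming priority for it. A related irreducibility theorem for degeneracy loci of graph Laplacians is due to Denham, Schulze, and Walther~\cite{DSW}. Apart from standard rigidity theory, our one further input is a theorem of Fekete, Jord\'an, and Kaszanitzky~\cite{FJK} on frameworks with two coincident points.

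The paper is arranged as follows. Section~\ref{sec:assemblies} introduces assemblies of rigid bodies and defines their pure conditions by parallel redrawings. In Section~\ref{sec:factoring} we attach a \emph{block} to each irreducible factor. Section~\ref{sec:wheels} contains the double wheels and the counterexamples. In Section~\ref{sec:basic} we prove the two statements needed to compare assemblies with the same irreducible pure condition, and in Section~\ref{sec:reconstruction} we combine them to prove the main theorem. We close with some questions.

\section{Assemblies and their parallel redrawings}\label{sec:assemblies}

In this section we set up the counting and the linear algebra used throughout. Our inductions replace rigid subgraphs by single bodies, so we work with hypergraphs from the start. Put $\varphi(m)=\max\{2m-3,0\}$.

\begin{defn}
Let $\cH$ be a family of subsets of a finite set $V$, called \emph{bodies}, each with at least two points. For $X\subseteq V$ with $|X|\ge2$ put
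\[
\rho(X)=2|X|-3-\sum_{B\in\cH}\varphi(|B\cap X|).
\]
We call $\cH$ an \emph{assembly} on $V$ if $\rho(X)\ge0$ for all such $X$ and $\rho(V)=0$. A body is a \emph{bar} if it has two points and a \emph{plate} otherwise. Two points are \emph{linked} if they lie in a common body. A point is a \emph{joint} if it lies in at least two bodies. A set $X$ is \emph{tight} if $\rho(X)=0$.
\end{defn}

By the theorem of Pollaczek-Geiringer and Laman~\cite{Laman}, the assemblies consisting only of bars are the graphs that are minimally rigid in the plane. We call them \emph{Laman graphs}. Two bodies of an assembly share at most one point. If there are $k$ bodies, then $k$ is odd and
\begin{equation}\label{eq:weight}
\frac{k-1}{2}=|V|-2-\sum_{B\in\cH}(|B|-2).
\end{equation}
A \emph{subassembly} is a subfamily $\cR$ which is an assembly on its union. We write $\cH/\cR$ for the family obtained by \emph{merging} $\cR$, that is, by replacing it with its union.

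\begin{lem}\label{lem:count}
Let $\cH$ be an assembly.
\begin{enumerate}
\item[(a)] If $|X\cap Y|\ge2$, then $\rho(X\cup Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y)$. The inequality is strict if some body meets both $X\setminus Y$ and $Y\setminus X$ and has at most one point in $X\cap Y$.
\item[(b)] If $|X|\ge3$ and $\rho(X)\le1$, then the linked pairs form a connected graph on $X$.
\item[(c)] If $X$ is tight, the bodies meeting $X$ in at least two points form a subassembly. It covers $X$, and all its joints lie in $X$.
\item[(d)] For a subassembly $\cR$, the family $\cH/\cR$ is an assembly in which all tight sets of $\cH$ are tight. Conversely, replacing a body by an assembly on that body gives an assembly.
\item[(e)] If $\cH$ has at least three bodies, then each body contains at least two joints.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds body by body, because the successive differences $0,1,2,2,\dots$ of $\varphi$ are nondecreasing. For (b), if $X=X_1\sqcup X_2$ with no linked pair across, then the sum in $\rho(X)$ is at most $\varphi(|X_1|)+\varphi(|X_2|)\le 2|X|-5$.

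For (c), let $\cR$ be the family in question and $Y$ its union, which contains $X$ by (b). Then
\[
0\le 2|Y|-3-\sum_{B\in\cR}(2|B|-3)=2|Y\setminus X|-2\sum_{B\in\cR}|B\setminus X|\le0 .
\]

For (d), let $Y$ be the union of $\cR$. For every $X$ we have $\sum_{B\in\cR}\varphi(|B\cap X|)\le\varphi(|Y\cap X|)$, with equality when $X\supseteq Y$. This proves all the claims except that $X$ satisfies the required inequality in $\cH/\cR$ when $|X\cap Y|\ge2$. That inequality follows from $\rho(X\cup Y)\ge0$.

For (e), let $X$ be the union of the bodies other than $B$. They contribute the even number $2|V|-2|B|$ to the sum in $\rho(X)$. Hence $2|V|-2|B|\le2|X|-4$, which says that $|B\cap X|\ge2$.
\end{proof}

\begin{defn}
An assembly is \emph{minimal} if it has at least three bodies and no proper subassembly with more than one body. It is \emph{basic} if, in addition, all its points are joints. Deleting the points that are not joints from a minimal assembly gives a basic assembly, its \emph{core}.
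\end{defn}

By Lemma~\ref{lem:count}(c), a tight set in a minimal assembly either lies in a body or contains all joints. So \emph{in a basic assembly, every tight set other than $V$ lies in a body}. We use this constantly. A basic assembly with three bodies is a triangle of bars. In a larger basic assembly, no three bodies meet pairwise in three distinct points, since they would form a subassembly.

\begin{lem}\label{lem:low}
A basic assembly with at least five bodies has a joint $v$ of one of two types: \textup{(I)} $v$ lies in exactly three bodies, which are bars $va,vb,vc$; or \textup{(II)} $v$ lies in exactly two bodies, a plate $B$ and a bar $vc$.
\end{lem}

\begin{proof}
Let each body $B$ give $(2|B|-3)/|B|$ to each of its points. A bar gives $1/2$ and a plate gives at least $1$. The total is less than $2|V|$, so some joint $v$ receives less than $2$. The only remaining possibility is that $v$ lies in just two bars. Then $V\setminus v$ is tight and lies in a body, so there are only three bodies.
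\end{proof}

We call such a joint \emph{low}. Its \emph{reducing pairs} are $ab$, $bc$, $ca$ in type I, and the pairs $ac$ with $a\in B\setminus v$ in type II. For a reducing pair $r$, let $\cH_r$ be obtained by deleting $v$ and the bars at $v$, and adding the bar $r$. The two points of $r$ are not linked in $\cH$. So every subset of $V\setminus v$ containing $r$ has $\rho\ge1$, and $\rho(V\setminus v)=1$. Thus $\cH_r$ is an assembly.

We turn to placements $p\colon V\to\C^2$. Let $U_X$ be the space of maps $X\to\C^2$ modulo translations, and write $p_X$ for the class of $p$ in $U_X$. A \emph{parallel redrawing} of $p$ is a placement that differs from $p$ on each body by a dilation and a translation. The redrawings, with their dilation factors, form the kernel of
\[
\Lambda_p\colon U_V\oplus\C^{\cH}\longrightarrow\bigoplus_{B\in\cH}U_B,\qquad (q,s)\longmapsto(q_B-s_Bp_B)_B .
\]
The source has dimension one more than the target, and the kernel contains $(p,1,\dots,1)$. Hence the minor obtained by deleting the column of $s_{B_0}$ does not depend on the body $B_0$, up to sign.

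\begin{defn}
This minor is the \emph{pure condition} $\Delta_\cH(p)$. It vanishes exactly when $\Lambda_p$ is not surjective. We write $\doteq$ for equality up to a nonzero constant, and $[abc]=\det(p_b-p_a,p_c-p_a)$.
\end{defn}

For a bar $ij\ne B_0$, expansion along the column of $s_{ij}$ replaces two rows by the single row $\det(q_i-q_j,p_i-p_j)$. This is a row of the rigidity matrix, applied to $q$ turned through a right angle; compare~\cite[Proposition~4.1]{DST}. So for a Laman graph $G$ we obtain the determinant of the rigidity matrix with one edge pinned, and $\Delta_G\doteq C_G$. We use from~\cite{WW} that in dimension $d$ the pure condition is a nonzero bracket polynomial, homogeneous of degree $\deg(v)-d+1$ in the homogeneous coordinates of each vertex $v$.

\begin{lem}\label{lem:delta}
Let $\cH$ be an assembly with $k$ bodies.
\begin{enumerate}
\item[(a)] For every subassembly $\cR$ we have $\Delta_\cH=\pm\Delta_\cR\Delta_{\cH/\cR}$. Deleting from a plate a point that is not a joint changes $\Delta_\cH$ at most by a sign.
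\item[(b)] The polynomial $\Delta_\cH$ is nonzero and homogeneous of degree $k-1$. Its degree in $p_v$ is one less than the number of bodies containing $v$. If $k\ge3$ and $ij$ is a bar, it vanishes when $p_i=p_j$.
\item[(c)] Suppose that $\cH$ is basic and $v$ is a low joint. In type \textup{I}, the substitution $p_v=(1-t)p_a+tp_b$ turns $\Delta_\cH$ into $\pm t(1-t)[abc]\Delta_{\cH_{ab}}$. In type \textup{II}, the substitution $p_v=p_a$ with $a\in B\setminus v$ turns $\Delta_\cH$ into $\pm\Delta_{\cH_{ac}}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take $B_0\in\cR$ and let $Y$ be the union of $\cR$. The rows of $\cR$ involve only $q_Y$ and the $s_B$ with $B\in\cR$. So the matrix is block triangular, with one block of determinant $\Delta_\cR$. The other block is the system for the remaining bodies with $q_Y=0$, and its determinant is $\pm\Delta_{\cH/\cR}$. A point that is not a joint contributes two columns which meet only two rows, in an identity matrix.

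For (b), replace each plate $B$ by a Laman graph $G_B$ on $B$. This gives a Laman graph $G$ with $C_G\doteq\Delta_\cH\prod_BC_{G_B}$. Nonvanishing and the degree in $p_v$ follow from the facts quoted above. The other claims hold because $p$ occurs only in the columns of the $s_B$, and linearly there.

For (c) in type I, put $e=p_b-p_a$. The rows of $va$ and $vb$ become $t\det(q_v-q_a,e)$ and $(t-1)\det(q_v-q_b,e)$. After removing the scalar factors, their difference is the row of a bar $ab$. The variable $q_v$ then occurs in just two rows, with determinant $\pm[abc]$. In type II, the two rows of $B$ that involve $q_v$ become $q_v=q_a$, and the bar $vc$ becomes $ac$.
\end{proof}

\section{Factoring the pure condition}\label{sec:factoring}

In this section we identify the irreducible factors of $\Delta_\cH$. We then show that the factors involving only the points of a suitable subset are the factors of a smaller assembly.

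\begin{prop}\label{prop:irred}
If $\cH$ is basic, then $\Delta_\cH$ is irreducible over $\C$, and it has a real zero at which its gradient is nonzero.
\end{prop}

\begin{proof}
For a triangle we have $\Delta_\cH=\pm[abc]$, so assume that there are at least five bodies. A \emph{flow} is a tuple of linear forms $f_B\in U_B^*$ whose pullbacks to $U_V$ sum to zero. The functionals that kill the image of $\Lambda_p$ are the flows with $f_B(p_B)=0$ for all $B$. Call them \emph{stresses} at $p$.

Suppose $\Delta_\cH(p)=0$, and choose a nonzero stress $f$ whose support $\cR$ is minimal. Then $\cR$ is connected and has $k'\ge2$ bodies, which cover $n'$ points, say. The flows supported in $\cR$ form a vector space $Z_\cR$ of dimension $\sum_{B\in\cR}(2|B|-2)-(2n'-2)$. If $\sum t_Bf_B=0$ on $U_V$, then $(t_Bf_B)$ is also a stress at $p$, and minimality forces $t$ to be constant on $\cR$. So the $k'$ linear forms $f_B$ on $U_V$ have rank $k'-1$.

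Let $I_\cR$ be the set of pairs $(f,p)$ such that $f\in Z_\cR$ has support $\cR$, the forms $f_B$ have rank $k'-1$, and they all vanish at $p$. This is a vector bundle over an open subset of $Z_\cR$, so it is irreducible or empty. Since $f$ can be rescaled, the image of $I_\cR$ in $U_V$ has codimension at least
\[
k'-\dim Z_\cR=1+\Big(2n'-3-\sum_{B\in\cR}(2|B|-3)\Big).
\]
This is at least $2$ unless $\cR=\cH$. The images of the $I_\cR$ cover the hypersurface $\Delta_\cH=0$, so that hypersurface is the closure of the image of $I_\cH$. Hence $\Delta_\cH$ is a power of an irreducible polynomial.

Finally, take a low joint $v$ and place the other points generically in the real plane. In type II, $\Delta_\cH$ has degree one in $p_v$. In type I, it has a simple zero at $t=0$ on the line in Lemma~\ref{lem:delta}(c). Either way it has a real zero with nonzero gradient, so it is not a proper power.
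\end{proof}

A \emph{merging sequence} for $\cH$ merges one minimal subassembly at each step until a single body remains. The cores of these subassemblies are the \emph{blocks} of $\cH$. Each body that occurs along the way is the union of a subassembly of $\cH$, and so it is tight.

\begin{prop}\label{prop:blocks}
The polynomial $\Delta_\cH$ is squarefree, and its irreducible factors are the pure conditions of the blocks. The blocks do not depend on the merging sequence.
\end{prop}

\begin{proof}
The factorization follows from Lemma~\ref{lem:delta}(a) and Proposition~\ref{prop:irred}. The factor of a block involves exactly the set $P$ of its points. After the block is merged, $P$ lies in one body, so no later block has point set $P$. Thus the factors are distinct, and the sets $P$ are determined by $\Delta_\cH$.

It remains to show that $\cH$ and $P$ determine the bodies of the block. We claim that a set $S\subseteq P$ with $|S|\ge2$ lies in one of them if and only if some tight set of $\cH$ contains $S$ but not $P$. One direction is clear. Conversely, let $Y$ be such a tight set, and let $\cR$ be the minimal subassembly in question. By Lemma~\ref{lem:count}(a) and (d), the intersection of $Y$ with the union of $\cR$ is tight in $\cR$. It does not contain all joints of $\cR$, so it lies in a body.
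\end{proof}

For $X\subseteq V$ with $|X|\ge2$, let $\wt(X)$ be half the total degree of the irreducible factors of $\Delta_\cH$ that involve only points of $X$. Put $\delta(X)=\sum_B\max\{|B\cap X|-2,0\}$. We call $X$ \emph{full} if $\wt(X)+\delta(X)=|X|-2$. Note that fullness depends only on $\Delta_\cH$ and the plates of $\cH$.

\begin{lem}\label{lem:trace}
Fix a merging sequence for $\cH$.
\begin{enumerate}
\item[(a)] For every $X$ we have $\wt(X)+\delta(X)\le|X|-2$. Tight sets are full.
\item[(b)] Let $X$ be full. Consider a step whose block is not contained in $X$ and whose new body $Y$ satisfies $|Y\cap X|\ge2$. Then either $Y\cap X$ lies in one of the bodies being merged, or $|Y\cap X|=2$. When the first alternative fails, we call $Y\cap X$ a \emph{virtual bar}.
\item[(c)] Let $X$ be full. The sets $B\cap X$ with $B\in\cH$ and $|B\cap X|\ge2$, together with the virtual bars, form an assembly $\cH^X$ on $X$. Its blocks are the blocks of $\cH$ contained in $X$, and the number of virtual bars is $\rho(X)$.
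\item[(d)] If $X$ and $Y$ are full and $|X\cap Y|=2$, then $X\cup Y$ is full and $\wt(X\cup Y)=\wt(X)+\wt(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Recompute $\delta(X)$ after each step. Its final value is $|X|-2$. Consider a step that merges $\cR$ into $Y$, and let $l$ be the number of bodies of $\cR$ meeting $X$ in at least two points. If $|Y\cap X|\le1$, then $\delta(X)$ does not change. Otherwise the inequality $\sum_{B\in\cR}\varphi(|B\cap X|)\le2|Y\cap X|-3$ shows that $\delta(X)$ increases by an integer which is at least $(l-1)/2$. If the block lies in $X$, then $l=|\cR|$, and $(l-1)/2$ is half the degree of its factor. Summing over the steps gives the inequality in (a).

If $X$ is tight, let $\cR$ be the subassembly in Lemma~\ref{lem:count}(c). Then $\Delta_\cR$ divides $\Delta_\cH$ and involves only points of $X$. By~\eqref{eq:weight} it has degree $2(|X|-2-\delta(X))$. So $X$ is full.

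Now let $X$ be full. At a step whose block is not in $X$, the increase must be zero. Then either $l=1$ and $Y\cap X=B\cap X$ for some $B\in\cR$, or $l=0$ and $|Y\cap X|\le2$. This proves (b).

For (c), consider at each time the intersections of the current bodies with $X$ that have at least two points, together with the virtual bars still to be created. At the end this family is $\{X\}$. Going back one step either leaves it unchanged, or replaces a body by a minimal assembly whose core is the block of that step. So $\cH^X$ is an assembly with the stated blocks. Its total count $2|X|-3$ shows that there are $\rho(X)$ virtual bars.

In (d), no block lies in both $X$ and $Y$. Hence $\wt(X\cup Y)\ge\wt(X)+\wt(Y)$. Also $\delta(X\cup Y)\ge\delta(X)+\delta(Y)$, so (a) forces equality.
\end{proof}

\section{Double wheels and graphs with the same pure condition}\label{sec:wheels}

In this section we construct distinct graphs with the same pure condition.

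\begin{defn}
Let $m\ge2$. A \emph{double wheel} consists of a cycle $z_1z_2\cdots z_{2m}$ (the \emph{rim}), an edge $hh'$ joining two further vertices (the \emph{hubs}), and the \emph{spokes} $hz_i$ for odd $i$ and $h'z_i$ for even $i$. \emph{Exchanging the hubs} means replacing the spokes by $h'z_i$ for odd $i$ and $hz_i$ for even $i$.
\end{defn}

A double wheel is bipartite. Each new spoke created by exchanging the hubs joins two vertices on the same side of the old bipartition. When $m=2$ we obtain $K_{3,3}$, and any edge can serve as $hh'$. Any two distinct copies of $K_{3,3}$ on the same six vertices differ by exchanging the hubs, for a suitable choice of hubs.

\begin{lem}\label{lem:wheel}
Let $W$ be a double wheel.
\begin{enumerate}
\item[(a)] $W$ is a basic Laman graph. If $X$ is a set of at least six vertices with $\rho(X)=1$, then $X$ consists of both hubs and one arc of the rim.
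\item[(b)] Exchanging the hubs changes $\Delta_W$ at most by a sign.
\end{enumerate}
\end{lem}

\begin{proof}
The graph has $2m+2$ vertices and $4m+1$ edges. Let $X$ be a proper subset with $|X|\ge3$ that contains $L$ rim vertices. If $X$ contains both hubs, then $\rho(X)$ is the number of arcs in which $X$ meets the rim. If it contains one hub, then $\rho(X)\ge(L-1)/2$ for $L<2m$, and $\rho(X)=m-1$ for $L=2m$. If it contains no hub, then $\rho(X)\ge L-2$ for $L<2m$, and $\rho(X)=2m-3$ for $L=2m$. Part (a) follows.

For (b), take $B_0=hh'$ and let $h_i$ be the hub adjacent to $z_i$. In a redrawing that fixes the hubs, the vertex $z_i$ is displaced by $s_i(p_{z_i}-p_{h_i})$. The rim edge $z_iz_{i+1}$ keeps its direction when $s_i[z_iz_{i+1}h_i]=s_{i+1}[z_iz_{i+1}h_{i+1}]$. The determinant of this cyclic system gives
\[
\Delta_W=\pm\Big(\prod_{i=1}^{2m}[z_iz_{i+1}h_i]-\prod_{i=1}^{2m}[z_iz_{i+1}h_{i+1}]\Big).
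\]
Exchanging the hubs interchanges the two products.
\end{proof}

The binomial above is a degenerate case of the known condition for a ring of quadrilaterals; see~\cite[Section~7]{DST}. Its symmetry appears when the inner vertices of the ring alternate between two points.

\begin{defn}\label{def:switch}
Let $G$ be a Laman graph, and let $W$ be a double wheel on a set $P$ of vertices of $G$. Suppose that every spoke of $W$ is an edge of $G$. Suppose also that for every other edge $e$ of $W$ there is a tight set $Y_e$ of $G$ with $Y_e\cap P=e$, and that the sets $Y_e\setminus e$ are pairwise disjoint. (If $e$ is an edge of $G$, we may take $Y_e=e$.) A \emph{switch} replaces the spokes of $W$ in $G$ by those of the double wheel $W'$ obtained by exchanging the hubs.
\end{defn}

\begin{prop}\label{prop:switch}
A switch produces a Laman graph with the same pure condition. Its blocks are those of $G$, with $W$ replaced by $W'$.
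\end{prop}

\begin{proof}
Merge the edges inside each $Y_e$. The bodies $Y_e$ and the spokes then form a minimal subassembly with core $W$. The switch replaces it by a minimal assembly with the same union and with core $W'$. Now apply Lemma~\ref{lem:count}(d), Proposition~\ref{prop:blocks}, and Lemma~\ref{lem:wheel}(b).
\end{proof}

\begin{exm}\label{ex:seven}
Take $K_{3,3}$ with sides $\{1,2,3\}$ and $\{4,5,6\}$, and join a new vertex $7$ to $1$ and $2$. A switch with hubs $2$ and $5$ changes the sides to $\{1,5,3\}$ and $\{4,2,6\}$. Both graphs have as pure condition $[127]$ times the conic condition on $1,\dots,6$. The first graph has no triangle, and the second contains the triangle $127$.
\end{exm}

\begin{thm}\label{thm:counter}
For every $d\ge2$ and $t\ge1$, there are $t+1$ pairwise non-isomorphic graphs on $5t+d$ vertices that are minimally rigid in dimension $d$ and have the same pure condition.
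\end{thm}

\begin{proof}
For $d=2$, glue $t$ copies of $K_{3,3}$ along a common edge. In each copy, choose two vertices off that edge and join a new vertex to both. Switches that keep the common edge let us decide, independently for each copy, whether the two chosen vertices are adjacent. The resulting graphs have the same pure condition, and the number of triangles takes every value from $0$ to $t$.

For $d>2$ we take iterated cones. Suppose that $G$ is minimally rigid in dimension $d$ and that $C_G$ is squarefree. The cone over $G$ with apex $o$ is minimally rigid in dimension $d+1$. Its rigidity matrix drops rank exactly when that of the projection from $p_o$ does~\cite{Wh83}; this is linear algebra and is valid over $\C$. So the pure condition of the cone is divisible by the squarefree polynomial obtained by evaluating $C_G$ at the homogeneous coordinates $p_v-p_o$. The two polynomials have the same degree, so they are proportional. Thus the $(d-2)$-fold cones over our graphs have the same pure condition. They are distinguished by the number of copies of $K_{d+1}$ that they contain.
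\end{proof}

\section{Basic assemblies with the same pure condition}\label{sec:basic}

Call two assemblies $\cH$ and $\cH'$ on $V$ \emph{matched} if they have the same plates and $\Delta_\cH\doteq\Delta_{\cH'}$. By Lemma~\ref{lem:delta}(b), each point then lies in the same number of bars in both. In this section we study a low joint $v$ of a basic assembly. Proposition~\ref{prop:twist} settles the case in which the bars at $v$ differ in two matched assemblies. Proposition~\ref{prop:reductions} will dispose of the case in which they agree.

We need the following result of Fekete, Jord\'an, and Kaszanitzky~\cite{FJK}. For distinct vertices $i,j$ of a graph $G$, there is an infinitesimally rigid placement of $G$ in the real plane with $p_i=p_j$ if and only if $G-ij$ and $G/ij$ are both generically rigid. Here $G/ij$ is obtained by identifying $i$ and $j$.

\begin{lem}\label{lem:three}
Let $\cH$ and $\cH'$ be matched basic assemblies, and let $ij$ be a bar of $\cH'$ but not of $\cH$. Then there are three sets, each with at least three points and with $\rho=1$ in $\cH$, any two of which intersect in exactly $\{i,j\}$.
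\end{lem}

\begin{proof}
The points $i$ and $j$ are not linked in $\cH$, since the plates are common. Replace the plates of $\cH$ by Laman graphs to get a Laman graph $G$ on $n$ vertices. Its pure condition is a multiple of $\Delta_{\cH'}$, so it vanishes when $p_i=p_j$. Hence $G/ij$ is not rigid.

Let $Y_1,Y_2,\dots$ be the vertex sets of the maximal rigid subgraphs of $G/ij$. They pairwise share at most one vertex, and $\sum(2|Y_s|-3)$ is the rank of $G/ij$ in the rigidity matroid~\cite{LY}. So this sum is at most $2n-6$. Each of the $2n-3$ edges of $G$ lies in the preimage $X_s$ of some $Y_s$. If $Y_s$ avoids the identified vertex, then $X_s$ spans at most $2|Y_s|-3$ edges. Otherwise $X_s$ is a proper subset of $V$ containing $i$ and $j$, so $\rho(X_s)\ge1$. In that case $X_s$ spans at most $2|X_s|-4=2|Y_s|-2$ edges. Equality must hold for at least three values of $s$.
\end{proof}

\begin{prop}\label{prop:twist}
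Let $\cH$ and $\cH'$ be matched basic assemblies with at least five bodies, and let $v$ be a low joint. If the bars at $v$ are not the same in $\cH$ and $\cH'$, then $\cH$ is a double wheel and $\cH'$ is obtained by exchanging its hubs.
\end{prop}

\begin{proof}
Write $\Delta=\Delta_\cH$. As a function of $p_v$, it vanishes at $p_j$ whenever $vj$ is a bar of either assembly. In type II it has degree one in $p_v$. Two different bars $vc$ and $vc'$ would make it divisible by $[vcc']$, which is impossible because $\Delta$ is irreducible of degree at least four. So $v$ has type I, and $\Delta$ has degree two in $p_v$.

Suppose that $v$ has at least five neighbors in the two assemblies together. Then $\Delta$ vanishes when $p_v$ lies on the conic through five of them. So $\Delta$ is the conic condition on six points, which is irreducible of degree eight. By~\eqref{eq:weight}, both assemblies are graphs with six vertices and nine edges. They have no triangles, so both are copies of $K_{3,3}$, and we are done.

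We may therefore assume that the neighbors of $v$ are $a,b,c$ in $\cH$ and $a',b,c$ in $\cH'$, with $a\ne a'$. We say that $v$ is \emph{twisted of type} $(a,a')$, with \emph{common neighbors} $b$ and $c$. We will show that $a$ and $a'$ are linked and that $b$ is twisted of type $(a',a)$. Write $\rho'$ for the function $\rho$ of $\cH'$.

\smallskip
\emph{Step 1: the links near $v$.} Apply Lemma~\ref{lem:three} to the bar $va'$. By Lemma~\ref{lem:count}(b), each of the three sets contains a neighbor of $v$, so each contains exactly one of $a,b,c$. Removing $v$ from it leaves a tight set. Hence $a'$ is linked to each of $a,b,c$ in $\cH$. In the same way, $a$ is linked to each of $a',b,c$ in $\cH'$. Two neighbors of $v$ are never linked. So $ab$ and $ac$ are bars of $\cH'$ only, and $a'b$ and $a'c$ are bars of $\cH$ only.

Now apply Lemma~\ref{lem:three} to the bars $ab$ and $a'b$. We obtain a set $X$ with
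\begin{equation}\label{eq:X}
a,b\in X,\qquad v,a'\notin X,\qquad |X|\ge3,\qquad\rho(X)=1,
\end{equation}
and a set $Y$ with $a',b\in Y$, with $v,a\notin Y$, and with $\rho'(Y)=1$.

\smallskip
\emph{Step 2: an identity.} The conic $\Delta=0$ in the variable $p_v$ passes through $a,a',b,c$. So
\[
\Delta=\lambda[vab][vca']+\mu[vbc][vaa'],
\]
where $\lambda$ and $\mu$ are rational functions of the other points. Put $\cG=\cH_{ab}$ and $\cG'=\cH'_{ca'}$. Restrict $p_v$ to the lines $ab$ and $ca'$ and use Lemma~\ref{lem:delta}(c). We find that $\Delta_\cG\doteq\mu[aba']$ and $\Delta_{\cG'}\doteq\mu[aca']$. In particular, $\Delta_\cG$ and $\Delta_{\cG'}$ have the same irreducible factors not involving $a'$.

\smallskip
\emph{Step 3: a separation.} Let $X$ be any set satisfying~\eqref{eq:X}. It is tight in $\cG$, so by Step~2 it is full in $\cG'$. Choose a merging sequence for $\cG'$ that begins with the triangle on $a,c,a'$. Every subassembly of $\cG'$ with more than one body contains the new bar $ca'$, because $\cH'$ is basic. So the merged bodies are nested, and they all contain $a$, $c$, and $a'$.

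It follows that $X$ has at most one virtual bar. On the other hand $\rho'(X)\ge1$, since $X$ properly contains the bar $ab$. So $\rho'(X)=1$, and there is a merged body $Z$ for which $Z\cap X=\{a,z\}$ is a virtual bar. In particular $a$ and $z$ are not linked in $\cG'$, and $z\ne b$.

By Lemma~\ref{lem:count}(a), the set $Z\cup X$ is tight in $\cG'$, and no body of $\cG'$ meets both $Z\setminus X$ and $X\setminus Z$. Since $Z\cup X$ contains $a',b,c$, adding $v$ gives a tight set of $\cH'$. Therefore $Z\cup X=V\setminus v$.

The set $Y$ avoids $a$ and contains both $b\in X\setminus Z$ and $a'\in Z\setminus X$. It is connected by Lemma~\ref{lem:count}(b), so it contains $z$. Moreover,
\[
1=\rho'(Y)=\rho'(Y\cap X)+\rho'(Y\cap Z)+1 .
\]
Thus both intersections are tight, and $z$ is linked to both $b$ and $a'$ in $\cH'$. Note that $z\notin\{v,a,a',b\}$.

\smallskip
\emph{Step 4: the joint $b$.} Interchanging the roles of $\cH$ and $\cH'$ in Step~3 gives a point $y\notin\{v,a,a',b\}$ that is linked to both $b$ and $a$ in $\cH$. Then $X=\{a,b,y\}$ satisfies~\eqref{eq:X}, and for this choice $z=y$. By Step~3, every body of $\cH'$ at $b$, other than $vb$, lies in $X$. So the bodies of $\cH'$ at $b$ are the bars $bv,ba,by$. Hence $b$ also lies in just three bodies of $\cH$, namely the bars $bv,ba',by$. Thus $b$ is twisted of type $(a',a)$, with common neighbors $v$ and $y$.

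\smallskip
The same conclusion holds for $c$, and the argument can be repeated at $b$ and at $c$. Following common neighbors, we obtain a cycle of twisted joints whose types alternate between $(a,a')$ and $(a',a)$. This cycle, together with $a$ and $a'$, is a tight set which does not lie in a body. So it is all of $V$. Thus $\cH$ is a double wheel with hubs $a$ and $a'$, and $\cH'$ is obtained by exchanging them.
\end{proof}

Reducing at a low joint can create double wheels. The next proposition shows that they cannot obstruct all the reductions at once.

\begin{prop}\label{prop:reductions}
Let $\cH$ be a basic assembly with at least five bodies, let $v$ be a low joint, and let $i,j\in V\setminus v$ be unlinked. Then there is a reducing pair $r$ such that no block of $\cH_r$ is a double wheel having $i$ and $j$ on the same side of its bipartition.
\end{prop}

\begin{proof}
Suppose that for every $r$ there is such a block $W_r$, with vertex set $P_r$. Throughout, $\rho$ and linking refer to $\cH$.

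The block $W_r$ is the core of a minimal assembly with one body $Y_e$ for each edge $e$ of $W_r$, and each $Y_e$ is the union of a subassembly of $\cH_r$. One of these subassemblies contains the new bar $r$, since otherwise the union of the $Y_e$ would be tight in $\cH$. Call the corresponding body $T_r$ and the corresponding edge $e_r$. Then
\[
r\subseteq T_r,\qquad T_r\cap P_r=e_r,\qquad\rho(T_r)=1 .
\]
The other $Y_e$ are tight in $\cH$, so they are single bodies of $\cH_r$. As $P_r$ is not tight, the linked pairs in $P_r$ are exactly the edges of $W_r-e_r$, and $\rho(P_r)=1$.

Let $\cL$ be the family of subsets of $V\setminus v$ that contain $i$ and $j$ and have $\rho=1$. No such subset can be tight, so Lemma~\ref{lem:count}(a) shows that $\cL$ is closed under union and intersection. Let $M_t$ be the smallest member of $\cL$ containing a given point $t$. The same lemma shows that $Q_r=T_r\cup P_r$ belongs to $\cL$ and that
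\begin{equation}\label{eq:sep}
\text{no point of }T_r\setminus P_r\text{ is linked to a point of }P_r\setminus T_r.
\end{equation}
We also record a remark. If a set $X\subseteq V\setminus v$ with $\rho(X)\le1$ contains two different reducing pairs, then $X\cup\{v\}$ is tight. Therefore
\begin{equation}\label{eq:all}
\text{such a set }X\text{ is equal to }V\setminus v .
\end{equation}

\smallskip
\emph{Claim 1. Let $X\in\cL$. If $e_r\subseteq X$, or if $X\subseteq Q_r$ and $X\not\subseteq P_r$, then $P_r\subseteq X$.}

If $e_r\subseteq X$, then $X\cap P_r$ is tight in $W_r$. It has at least three points, because $\{i,j\}$ is not an edge of $W_r$. So it equals $P_r$. In the second case, suppose $X$ contains at most one point of $e_r$. By~\eqref{eq:sep}, the $s\ge1$ points of $X\setminus P_r$ add at most $2s-1$ to the sum in $\rho(X)$. This gives $\rho(X)\ge\rho(X\cap P_r)+1=2$, a contradiction.

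\smallskip
\emph{Claim 2. If $X\in\cL$ and $P_r\subsetneq X\subseteq Q_r$, then $X\not\subseteq P_{r'}$ for every $r'$.}

Suppose $X\subseteq P_{r'}$. By Claim~1, $P_r$ does not contain $e_{r'}$. So $W_r-e_r$ is an induced subgraph of $W_{r'}$. By Lemma~\ref{lem:wheel}(a), it consists of the hubs of $W_{r'}$ and an arc of its rim. Since $W_r$ has no vertex of degree two, $e_r$ joins the ends of this arc. Hence the hubs of $W_{r'}$ lie in $P_r\setminus T_r$. By~\eqref{eq:sep}, a point of $X\setminus P_r$ is linked to neither hub, so its spoke must be $e_{r'}$. There is then only one such point, and $X=P_{r'}$ by Claim~1. This is impossible, since $|P_r|$ and $|P_{r'}|$ are even.

Taking $X=P_{r'}$ in Claims~1 and~2, we see that
\begin{equation}\label{eq:nest}
P_{r'}\subseteq Q_r\quad\Longrightarrow\quad P_{r'}\subseteq P_r .
\end{equation}

\smallskip
\emph{Claim 3. If $t\in r$ and $t\in Q_{r'}$ for some $r'\ne r$, then $t\in e_r$.}

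Suppose not, so that $t\notin P_r$. We have $M_t\subseteq Q_r\cap Q_{r'}$. Claim~1 gives $P_r\subsetneq M_t$, Claim~2 gives $M_t\not\subseteq P_{r'}$, and then Claim~1 gives $P_{r'}\subseteq M_t$. By~\eqref{eq:nest}, $P_r=P_{r'}$.

From~\eqref{eq:sep} we get $\rho(M_t\cap T_r)=1$, so $M_t\cap T_r$ is connected. Thus each point of $e_r$ is linked to a point of $M_t\setminus P_r$. Applying~\eqref{eq:sep} to $r'$ shows that $e_r=e_{r'}$. Then $T_r$ and $T_{r'}$ share an unlinked pair, so $\rho(T_r\cup T_{r'})\le1$. But this union misses $P_r\setminus e_r$, contrary to~\eqref{eq:all}.

\smallskip
\emph{Type I.} Each of $a,b,c$ lies in two reducing pairs, so $e_r=r$ for all $r$ by Claim~3. Hence $M_a\subseteq P_{ab}\cap P_{ca}$. The set $M_a$ is either $\{i,j\}$ or connected. In both cases, $a$ is on the same side as $i$ in $W_{ab}$ if and only if it is so in $W_{ca}$. The same is true of $b$ and $c$. But each of $ab$, $bc$, $ca$ joins opposite sides of its double wheel, which is impossible.

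\smallskip
\emph{Type II.} Suppose first that $Q_{ac}\cap B=\{a\}$ for every $a\in B\setminus v$. For distinct $a,b\in B\setminus v$, the body $B$ then makes the inequality of Lemma~\ref{lem:count}(a) strict for $Q_{ac}$ and $Q_{bc}$. This is impossible, since $\cL$ is closed under union and intersection.

So there are distinct $a,b\in B\setminus v$ with $b\in Q_{ac}$. Claim~3 gives $e_{bc}=bc$ and $c\in e_{ac}$. By Claim~1 and~\eqref{eq:nest}, $P_{bc}\subseteq P_{ac}$. The points $b$ and $c$ are joined by a path of odd length in $W_{bc}-bc$, so they are on opposite sides of $W_{ac}$. By~\eqref{eq:all}, $b\notin T_{ac}$. Since $a\in T_{ac}$ is linked to $b$, it follows from~\eqref{eq:sep} that $e_{ac}=ac$. Now $a$ and $b$ are adjacent in $W_{ac}$ and are both on the side opposite to $c$. This is a contradiction.
\end{proof}

\section{Reconstruction in the plane}\label{sec:reconstruction}

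In this section we prove the main theorem. The key step locates each bar at which two matched assemblies differ.

\begin{prop}\label{prop:edge}
Let $\cH$ and $\cH'$ be matched assemblies on $V$, and let $ij$ be a bar of $\cH'$ but not of $\cH$. Then there are a block $W$ of $\cH$ and a block $W'$ of $\cH'$ such that $W$ is a double wheel, $W'$ is obtained by exchanging its hubs, and $ij$ is an edge of $W'$ but not of $W$.
\end{prop}

\begin{proof}
The two assemblies have the same number $k\ge3$ of bodies, and we induct on $k+|V|$. Note that $i$ and $j$ are not linked in $\cH$. The assemblies have the same full sets. If $X$ is full, then $\cH^X$ and $\cH'^X$ are matched and have $2\wt(X)+1$ bodies. Call a full set $X$ \emph{proper} if $0<\wt(X)<\wt(V)$.

\smallskip
\emph{Case 1: some proper set $X$ contains $i$ and $j$.} Then $ij$ is a bar of $\cH'^X$. If it is not a bar of $\cH^X$, we apply induction to this pair and use Lemma~\ref{lem:trace}(c). Otherwise $ij$ is a virtual bar $Y\cap X$, where $Y$ is a merged body of $\cH$. The set $Y$ is tight in $\cH$. It is proper, because it contains a block and contains no block that lies in $X$. Now $\cH^Y$ has no virtual bars, so $ij$ is a bar of $\cH'^Y$ but not of $\cH^Y$. Again induction applies.

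\smallskip
\emph{Case 2: $\Delta_\cH$ is reducible, and no proper set contains $i$ and $j$.} The first merged body of $\cH$ is proper, so we may choose a maximal proper set $X$. Suppose that $X$ has a virtual bar $Y\cap X$ in either assembly. As above, $Y$ is proper. By Lemma~\ref{lem:trace}(d) and maximality, $\wt(X)+\wt(Y)=\wt(V)$. So every block of $\cH'$ lies in $X$ or in $Y$. But by Lemma~\ref{lem:count}(e), the block at whose step the bar $ij$ is merged contains $i$ and $j$. This is a contradiction.

Hence $X$ is tight in both assemblies. Let $\cR$ and $\cR'$ be the subassemblies given by Lemma~\ref{lem:count}(c). They have the same union, since the plates are common, and $\Delta_\cR\doteq\Delta_{\cR'}$. So $\cH/\cR$ and $\cH'/\cR'$ are matched. The bar $ij$ belongs to the second and not to the first, and their blocks are blocks of $\cH$ and $\cH'$. We conclude by induction.

\smallskip
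\emph{Case 3: $\Delta_\cH$ is irreducible.} Both assemblies are minimal. They have the same joints, so their cores are matched, and we may assume that they are basic. They cannot both be triangles, so $k\ge5$. Let $v$ be a low joint of $\cH$; it is then low of the same type in $\cH'$. If the bars at $v$ differ, we are done by Proposition~\ref{prop:twist}.

Suppose that the bars at $v$ agree. Then $v\notin\{i,j\}$, and the reducing pairs are the same in both assemblies. For every reducing pair $r$, the assemblies $\cH_r$ and $\cH'_r$ are matched by Lemma~\ref{lem:delta}(c). The pair $r$ is unlinked in $\cH'$, so $r\ne ij$, and $ij$ is a bar of $\cH'_r$ but not of $\cH_r$. By induction, every $\cH_r$ has a block which is a double wheel with $i$ and $j$ on the same side. This contradicts Proposition~\ref{prop:reductions}.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ and $G'$ be Laman graphs on the same set of at least three vertices. Then the following are equivalent:
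\begin{enumerate}
\item $C_G\doteq C_{G'}$.
\item The rigidity matrices of $G$ and $G'$ drop rank at the same placements in the real plane.
\item $G'$ is obtained from $G$ by a sequence of switches.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). By Propositions~\ref{prop:irred} and~\ref{prop:blocks}, pure conditions are squarefree, and the real zeros of each irreducible factor are Zariski dense in its complex zeros. So (2) implies (1). That (3) implies (1) is Proposition~\ref{prop:switch}.

Assume (1). Call a block $W$ of $G$ \emph{bad} if it is a double wheel and exchanging its hubs gives a block $W'$ of $G'$. We induct on the number of bad blocks. If there are none, then every edge of $G'$ is an edge of $G$ by Proposition~\ref{prop:edge}, so $G=G'$.

Otherwise, let $W$ be the first bad block in a merging sequence for $G$, and let $P$ be its vertex set. For each edge $e$ of $W$, let $Y_e$ be the corresponding body at that step. We claim that every spoke $xy$ of $W$ is an edge of $G$.

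Suppose not, and put $T=Y_{xy}$. The set $T$ is tight in $G$, so $xy$ is not a bar of $G^T$. Both $T$ and $P$ are full, and $G'^P=W'$ does not contain $xy$. In particular $xy$ is not an edge of $G'$. Consider the step of a merging sequence for $G'$ at which $x$ and $y$ first become linked. By Lemma~\ref{lem:trace}(b), its block lies in $P$, since otherwise $xy$ would be a virtual bar of $G'^P$. So its block does not lie in $T$. By the same lemma, $xy$ is a bar of $G'^T$. Proposition~\ref{prop:edge} now gives a bad block inside $T$. This block comes before $W$, which is a contradiction.

Thus the spokes of $W$ and the sets $Y_e$ satisfy Definition~\ref{def:switch}. The corresponding switch replaces $W$ by $W'$ and leaves the other blocks unchanged, so it reduces the number of bad blocks.
\end{proof}

\begin{cor}\label{cor:main}
Let $G$ be a Laman graph with $n\ge3$ vertices.
\begin{enumerate}
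\item[(a)] If $G$ contains no subdivision of $K_{3,3}$, and in particular if $G$ is planar, then no other Laman graph has the same pure condition.
\item[(b)] If $C_G$ is irreducible, then it determines $G$ up to isomorphism. It determines $G$ as a labelled graph unless $G$ is a double wheel.
\item[(c)] At most $10^{(n-2)/4}$ labelled Laman graphs have the pure condition $C_G$.
\end{enumerate}
\end{cor}

\begin{proof}
If $G$ admits a switch, then choosing a path in each $Y_e$ gives a subdivision of a double wheel in $G$. Every double wheel contains a subdivision of $K_{3,3}$. This proves (a). In (b), the graph $G$ is its only block. So it admits a switch only if it is a double wheel, and the result is then isomorphic to $G$.

For (c), a Laman graph is determined by its blocks, by Proposition~\ref{prop:edge}. By Theorem~\ref{thm:main} only the double wheels can vary. Each has ten possible forms if $m=2$ and two if $m\ge3$. Each contributes $4m\ge8$ to the degree $2n-4$ of $C_G$.
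\end{proof}

\section{Concluding Remarks and Questions}\label{sec:questions}

Our results have a reading for line arrangements. Extend the edges of a real placement of a Laman graph $G=(V,E)$ to lines, and assume that the arrangement has the generic matroid of $G$. By~\cite[Sections~4 and~7]{DST}, its module of logarithmic derivations has a minimal syzygy of degree $|E|-1$ exactly when $C_G$ vanishes. A switch therefore gives a second arrangement, drawn on the same points, which acquires this syzygy on the same hypersurface. Theorem~\ref{thm:main} shows that no other Laman graph does so.

The proof of Proposition~\ref{prop:irred} uses the fact that in the plane a stress imposes one linear condition for each body. We do not have a substitute in higher dimensions, where the only coincidences that we know come from cones over double wheels.

\begin{ques}
For $d\ge3$, are two minimally rigid graphs with the same pure condition always related by switches in cones over double wheels?
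\end{ques}

Corollary~\ref{cor:main}(a) suggests a first case to consider in dimension three.

\begin{ques}
Is the graph of a triangulated $2$-sphere determined by its pure condition among all graphs that are minimally rigid in dimension three?
\end{ques}

\end{document}
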